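# A short proof that $A_\Delta(O_N^+)$ is not operator weakly amenable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franz, Lee and Skalski proved that the Fourier-like algebra $A_\Delta(O_N^+)$ of the free orthogonal quantum group is not operator weakly amenable for $N\ge2$. We prove this directly from the defining relations of $O_N^+$. The proof uses no fusion rules, no Clebsch–Gordan matrices, and no coproduct, antipode or Haar weight of the dual quantum group. It also confirms a conjecture of theirs and extends the theorem to every compact quantum group of Kac type containing $O_2^+$.

## 1. Introduction

Let $\mathcal A$ be a completely contractive Banach algebra. A linear map $D:\mathcal A\to\mathcal A^*$ is a *derivation* if
$$D(ab)(c)=D(a)(bc)+D(b)(ca).$$
It is *inner* if $D(a)(b)=f(ba-ab)$ for some $f\in\mathcal A^*$. The algebra is *weakly amenable* if all bounded derivations are inner, and *operator weakly amenable* if all completely bounded ones are.

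**Known results.** Johnson [J] showed that the Fourier algebra $A(SO(3))$ is not weakly amenable. For a compact group $G$, Forrest, Samei and Spronk [FSS1, FSS2] introduced the algebra $A_\Delta(G)$. They showed that it is operator weakly amenable exactly when the identity component of $G$ is abelian. Franz, Lee and Skalski extended the construction to compact quantum groups and proved the following.

**Theorem 1** ([FLS, Theorem 5.6]). *For every $N\ge2$, the completely contractive Banach algebra $A_\Delta(O_N^+)$ is not operator weakly amenable.*

Theirs is the only earlier proof that I know of.

**What is new.** We use the same derivation as [FLS], but replace each of the three arguments about it.

| Property | Argument in [FLS, §5] | Argument here |
|---|---|---|
| Derivation identity | Fourier multipliers, the dual antipode, and strong invariance of the dual Haar weight | The Haar state is a trace |
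| Growth estimate for complete boundedness | Banica's classification [B] of the irreducible representations of $O_N^+$, with their fusion rules and dimensions | Every representation of $O_N^+$ carries a representation of $SU(2)$ |
| Non-innerness | An explicit $N^2\times N^2$ Clebsch–Gordan unitary and a case-by-case computation of the dual coproduct | Two columns of an orthogonal matrix are orthogonal |

Non-innerness is the new difficulty of the quantum case, and it now takes two lines. The same argument works for any nonzero point derivation on any compact quantum group of Kac type. This proves the statement conjectured in [FLS, Remark 5.7]; see Section 4.

Section 2 sets up the algebra from its definition, and Section 3 proves Theorem 1. No result of [FLS] is assumed.

**Borrowed ideas.** The integral form of the derivation follows Choi and Ghandehari's account of Johnson's example [CG, §3]. The antidiagonal matrices in Step 1 are a known model of the half-liberated orthogonal quantum group; see [BDV, §4] and the references there. That quantum group's representations were related to those of $U(N)$ in [BV]. Step 4 is an instance of the usual pairing of a cyclic 1-cocycle with a unitary [C].

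## 2. The algebra $A_\Delta(\mathbb G)$

### Standard facts

Let $\mathbb G$ be a compact quantum group of Kac type. Let $P=\mathrm{Pol}(\mathbb G)$ be its Hopf $*$-algebra, with coproduct $\Delta$, counit $\varepsilon$, antipode $S$ and Haar state $h$. A *representation* is a unitary matrix $v\in M_{n_v}(P)$ with $\Delta(v_{ij})=\sum_k v_{ik}\otimes v_{kj}$. It satisfies $S(v_{ij})=v_{ji}^*$. We write $P_v$ for the span of its entries. Linear maps are applied to matrices entrywise.

We use Peter–Weyl theory [Wo]. Fix a set $\mathrm{Irr}$ of representatives of the irreducible representations. Every representation is unitarily equivalent to a direct sum of these, and their entries form a basis of $P$. In the Kac case $\bar v=(v_{ij}^*)$ is again a representation, $h$ is a trace, and
$$h(v_{ij}w_{kl}^*)=\delta_{vw}\,\delta_{ik}\,\delta_{jl}/n_v\qquad(v,w\in\mathrm{Irr}).\tag{1}$$

We also use these textbook facts about operator spaces [ER, P]. Here $\widehat\otimes$ is the operator space projective tensor product.

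* **(a)** The cb-norm of a map on an $\ell^1$-sum is the supremum of its cb-norms on the summands, and $\widehat\otimes$ distributes over $\ell^1$-sums. Also $CB(E_1,E_2^*)=(E_1\widehat\otimes E_2)^*$ and $CB(M_n^*\widehat\otimes M_n^*,M_m)=M_m\otimes M_n\otimes M_n$.
* **(b)** A map $F$ from a finite-dimensional row Hilbert space with orthonormal basis $(x_i)$ to $M_m$ has $\|F\|_{cb}^2=\|\sum_iF(x_i)^*F(x_i)\|$. The projective tensor product of two such spaces is the row Hilbert space with the product basis.
* **(c)** The norm of a matrix $x$ over an operator space is the supremum of $\|F(x)\|$ over all complete contractions $F$ into matrix algebras.

### Definition and description

The Fourier algebra $A(\mathbb G)$ is the $\ell^1$-sum of the spaces $P_v$, $v\in\mathrm{Irr}$, where the dual of $P_v$ is identified with $M_{n_v}$ by $f\mapsto f(v)$. The twisted convolution is $\Phi(a\otimes b)=a\star Sb$, where $a\star b=h(S(b_{(1)})a)\,b_{(2)}$. By (1),
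$$\Phi(v_{ij}\otimes w_{kl}^*)=\delta_{vw}\,\delta_{jl}\,v_{ik}/n_v.\tag{2}$$
The space $A_\Delta(\mathbb G)$ is defined as the range of $\Phi:A(\mathbb G)\widehat\otimes A(\mathbb G)\to A(\mathbb G)$, with the quotient operator space structure. Its product extends that of $P$, and is written $\hat\Delta_*$ in [FLS].

The next lemma is [FLS, Theorems 4.2 and 4.5]. We include a condensed proof for completeness.

**Lemma 2.** *$A_\Delta(\mathbb G)$ is the $\ell^1$-sum of the spaces $P_v$, $v\in\mathrm{Irr}$, where $P_v$ is now the row Hilbert space with orthonormal basis $(n_v^{-1/2}v_{ij})$. It is a completely contractive Banach algebra.*

*Proof.* For a linear map $F:P\to M_m$ and any representation $v$, put
$$\sigma_F(v)=\sum_{i,k}F(v_{ik})^*F(v_{ik}).$$
This is the partial trace of $F(v)^*F(v)$. Hence it is invariant under unitary equivalence and additive under direct sums.

By (2), $\Phi$ kills $P_v\widehat\otimes P_{\bar w}$ for $v\ne w$, and maps $P_v\widehat\otimes P_{\bar v}$ onto $P_v$. On the latter block $F\circ\Phi$ corresponds, by (a), to the matrix
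$$\frac1{n_v}\sum_{i,j,k}F(v_{ik})\otimes e_{ij}\otimes e_{kj}
=\Big(n_v^{-1/2}\sum_{i,k}F(v_{ik})\otimes e_i\otimes e_k\Big)(1\otimes\xi^*),$$
where $\xi=n_v^{-1/2}\sum_je_j\otimes e_j$ is a unit vector. Its squared norm is $\|\sigma_F(v)\|/n_v$. This is at most $\|F(v)\|^2$, so $\Phi$ is a well-defined complete contraction. By (b) and (c), the same norm formula identifies the quotient structure on $P_v$ with the stated row structure. The first claim follows from (a).

Now let $F$ be completely contractive on $A_\Delta(\mathbb G)$. Then $\sigma_F(v)\le n_v1$ for irreducible $v$, and hence for every representation. For the representation $v\otimes w=(v_{ij}w_{kl})$ this reads
$$\sum_{i,j,k,l}F(v_{ij}w_{kl})^*F(v_{ij}w_{kl})\le n_vn_w1 .$$
By (a) and (b), $a\otimes b\mapsto F(ab)$ is completely contractive. By (c), so is multiplication. ∎

The description does not depend on the choice of representatives, so we may also use the $\bar w$ with $w\in\mathrm{Irr}$. By (a) and (b), a bilinear form $(a,b)\mapsto D(a)(b)$ on $P$ therefore extends to a completely bounded map $D:A_\Delta(\mathbb G)\to A_\Delta(\mathbb G)^*$ exactly when the following supremum is finite, and then
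$$\|D\|_{cb}^2=\sup_{v,w\in\mathrm{Irr}}\ \frac1{n_vn_w}\sum_{i,j,k,l}\big|D(v_{ij})(w_{kl}^*)\big|^2.\tag{3}$$

## 3. Proof of Theorem 1

For $\mathbb G=O_N^+$, the algebra $P$ is the universal unital $*$-algebra generated by self-adjoint elements $u_{ij}$, $1\le i,j\le N$, subject to
$$\sum_iu_{ij}u_{ik}=\delta_{jk}=\sum_iu_{ji}u_{ki}.\tag{4}$$
The matrix $u$ is a representation, and $O_N^+$ is of Kac type [Wa]. Since the $u_{ij}$ generate $P$, every $v\in\mathrm{Irr}$ is a direct summand of some tensor power $u^{\otimes p}$.

**Step 1. A point derivation of controlled size.** Embed $SU(2)$ in $U(N)$ as the upper left corner. For $g\in SU(2)$, the self-adjoint matrices
$$\pi_g(u_{ij})=\begin{pmatrix}0&g_{ij}\\ \overline{g_{ij}}&0\end{pmatrix}$$
satisfy (4), because $g$ is unitary. So they define a homomorphism $\pi_g:P\to M_2$. Let $\omega_g(a)$ be the sum of the entries in the first row of $\pi_g(a)$. Multiplying antidiagonal matrices gives
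$$\omega_g(u^{\otimes p})=g\otimes\bar g\otimes g\otimes\cdots\qquad(p\text{ factors}).\tag{5}$$
The right side is a continuous unitary representation of $SU(2)$. If $W^*u^{\otimes p}W=v\oplus v'$ with $W$ a scalar unitary, then $W^*\omega_g(u^{\otimes p})W=\omega_g(v)\oplus\omega_g(v')$ by linearity. Thus, for each $v\in\mathrm{Irr}$, the map $g\mapsto\omega_g(v)$ is a continuous unitary representation of $SU(2)$ of dimension $n_v$.

Let $r_t\in SO(2)\subset SU(2)$ be rotation by the angle $t$, and put $\phi(a)=\frac{d}{dt}\omega_{r_t}(a)\big|_{t=0}$. Then $\phi(u)=e_{21}-e_{12}$. Since $r_t$ is real, (5) shows that $\omega_{r_t}$ is multiplicative, with $\omega_{r_0}=\varepsilon$. Hence $\phi$ is a *point derivation*:
$$\phi(ab)=\phi(a)\varepsilon(b)+\varepsilon(a)\phi(b).\tag{6}$$

The irreducible representations of $SU(2)$ are the symmetric powers of $\mathbb C^2$. In the one of dimension $d$, the eigenvalues of $r_t$ are $e^{\mathrm ist}$ with $|s|\le d-1$. The skew-adjoint matrix $\phi(v)$ therefore satisfies
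$$\|\phi(v)\|\le n_v\qquad(v\in\mathrm{Irr}).\tag{7}$$

**Step 2. The derivation.** Let $\partial=(\mathrm{id}\otimes\phi)\Delta$, so that $\partial(v)=v\,\phi(v)$. By (6), $\partial(ab)=\partial(a)b+a\partial(b)$. Define
$$D(a)(b)=h\big(\partial(a)\,b\big)\qquad(a,b\in P).$$
Since $h$ is a trace,
$$D(ab)(c)=h(\partial(a)bc)+h(a\partial(b)c)=D(a)(bc)+D(b)(ca).$$

**Step 3. It is completely bounded.** By (1),
$$D(v_{ij})(w_{kl}^*)=\sum_s h(v_{is}w_{kl}^*)\,\phi(v_{sj})=\delta_{vw}\,\delta_{ik}\,\phi(v_{lj})/n_v.\tag{8}$$
Write $\|\cdot\|_2$ for the Hilbert–Schmidt norm. Then (3) and (7) give
$$\|D\|_{cb}^2=\sup_{v}\frac{\|\phi(v)\|_2^2}{n_v^3}\le\sup_v\frac{\|\phi(v)\|^2}{n_v^2}\le1.\tag{9}$$
So $D$ extends to a completely bounded map $A_\Delta(O_N^+)\to A_\Delta(O_N^+)^*$. The extension is a derivation because $P$ is dense.

**Step 4. It is not inner.** Since $\partial(u_{i1})=u_{i2}$, the relations (4) give
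$$\sum_iD(u_{i1})(u_{i2})=h\Big(\sum_iu_{i2}^2\Big)=1 .$$
For an inner derivation the same sum is $f\big(\sum_iu_{i2}u_{i1}-\sum_iu_{i1}u_{i2}\big)$, which is $0$ by (4). ∎

## 4. Further consequences

Nothing in this section is needed for Theorem 1. Let $\mathbb G$ be any compact quantum group of Kac type. For a functional $\phi$ on $P$ satisfying (6), let $D_\phi$ be the derivation defined in Step 2.

**Theorem 3.** *Suppose that $\phi\neq0$.*

1. *There is no linear functional $f$ on $P$, bounded or not, with $D_\phi(a)(b)=f(ba-ab)$ for all $a,b\in P$.*
2. *$D_\phi$ extends to a completely bounded derivation $A_\Delta(\mathbb G)\to A_\Delta(\mathbb G)^*$ if and only if $\sup_v n_v^{-3/2}\|\phi(v)\|_2<\infty$. This supremum is its cb-norm.*

*Proof.* Formula (8) and the equality in (9) use nothing specific to $O_N^+$. This gives the second claim.

For the first, choose $v\in\mathrm{Irr}$ and $j,l$ with $\phi(v_{lj})\ne0$. Both $v$ and $\bar v$ are unitary, so
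$$\sum_i\big(v_{il}^*v_{ij}-v_{ij}v_{il}^*\big)=\delta_{jl}-\delta_{jl}=0 .$$
But (8) gives $\sum_iD_\phi(v_{ij})(v_{il}^*)=\phi(v_{lj})\ne0$. ∎

**Corollary 4.** *Let $\mathbb G$ be of Kac type and have $O_2^+$, $SU(2)$ or $SO(3)$ as a closed quantum subgroup. Then $A_\Delta(\mathbb G)$ is not operator weakly amenable, and $A(\mathbb G)$ is not weakly amenable.*

*Proof.* The subgroup $\mathbb H$ has a nonzero point derivation $\phi_0$ satisfying (7). For $O_2^+$ this is Step 1. For $SU(2)$ or $SO(3)$, differentiate along $r_t$ or along its image in $SO(3)$.

Let $\rho:P\to\mathrm{Pol}(\mathbb H)$ be the quotient map, and put $\phi=\phi_0\circ\rho\ne0$. Each $\rho(v)$ is a direct sum of irreducible representations of dimension at most $n_v$, so $\phi$ satisfies (7). Theorem 3 now gives the first claim.

For the second, let $a=\sum X_{ij}v_{ij}$ and $b=\sum Y_{kl}v_{kl}^*$. Their norms in $A(\mathbb G)$ are the trace norms $\|X\|_1$ and $\|Y\|_1$. By (8) and (7),
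$$|D_\phi(a)(b)|=\big|\mathrm{Tr}\big(Y\phi(v)X^t\big)\big|/n_v\le\|X\|_1\|Y\|_1 .$$
All other pairs of blocks contribute zero. So $D_\phi$ is bounded on $A(\mathbb G)$, and it is not inner by Theorem 3. ∎

**The conjecture in [FLS].** For $\mathbb G\supseteq O_2^+$ of Kac type, [FLS, Proposition 5.2] constructs a derivation $\Psi\circ T_A$ with symbol $A=(\phi(v))_v$, where $\phi$ is as in the last proof. Remark 5.7 there conjectures that it is never inner.

Their multiplier satisfies $T_A^*(C)=CA$, that is, $T_A(v)=v\phi(v)$. So $T_A=\partial$. Their map $\Psi$ sends $v_{ij}$ to $e_{ij}/n_v$ in the block of $\bar v$, which by (1) is the functional $h(v_{ij}\,\cdot\,)$. Hence $\Psi\circ T_A=D_\phi$, and Theorem 3 proves the conjecture.

**The algebra beyond Kac type.** For general $\mathbb G$, let $Q_v=\mathrm{diag}(q_i)$ be Woronowicz's modular matrix of $v\in\mathrm{Irr}$, and let $d_v=\mathrm{Tr}\,Q_v$. In [FLS, §4.3], $A_\Delta(\mathbb G)$ is defined as the $\ell^1$-sum of the row Hilbert spaces with orthonormal bases $((q_i/d_v)^{1/2}v_{ij})$.

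The matrices $Q_v$ respect unitary equivalence, direct sums and tensor products [Wo]. So the last paragraph of the proof of Lemma 2 applies, with $d_v$ in place of $n_v$ and the partial trace of $F(v)^*(Q_v\otimes1)F(v)$ in place of $\sigma_F(v)$. This recovers [FLS, Theorem 4.7]: $A_\Delta(\mathbb G)$ is a completely contractive Banach algebra for every compact quantum group.

## References

[B] T. Banica, *Théorie des représentations du groupe quantique compact libre O(n)*, C. R. Acad. Sci. Paris Sér. I Math. 322 (1996), 241–244.

[BDV] J. Bichon and M. Dubois-Violette, *Half-commutative orthogonal Hopf algebras*, Pacific J. Math. 263 (2013); arXiv:1202.5120.

[BV] T. Banica and R. Vergnioux, *Invariants of the half-liberated orthogonal group*, Ann. Inst. Fourier 60 (2010), 2137–2164.

[C] A. Connes, *Non-commutative differential geometry*, Publ. Math. IHÉS 62 (1985).

[CG] Y. Choi and M. Ghandehari, *Weak and cyclic amenability for Fourier algebras of connected Lie groups*, J. Funct. Anal. 266 (2014); arXiv:1304.3710.

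[ER] E. G. Effros and Z.-J. Ruan, *Operator Spaces*, Oxford University Press, 2000.

[FLS] U. Franz, H. H. Lee and A. Skalski, *Integration over the quantum diagonal subgroup and associated Fourier-like algebras*, Internat. J. Math. 27 (2016); arXiv:1605.02705. Numbering follows the arXiv version.

[FSS1] B. E. Forrest, E. Samei and N. Spronk, *Convolutions on compact groups and Fourier algebras of coset spaces*, Studia Math. 196 (2010); arXiv:0705.4277.

[FSS2] B. E. Forrest, E. Samei and N. Spronk, *Weak amenability of Fourier algebras on compact groups*, Indiana Univ. Math. J. 58 (2009); arXiv:0808.1858.

[J] B. E. Johnson, *Non-amenability of the Fourier algebra of a compact group*, J. London Math. Soc. (2) 50 (1994), 361–374.

[P] G. Pisier, *Introduction to Operator Space Theory*, Cambridge University Press, 2003.

[Wa] S. Wang, *Free products of compact quantum groups*, Comm. Math. Phys. 167 (1995), 671–692.

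[Wo] S. L. Woronowicz, *Compact quantum groups*, in *Symétries quantiques (Les Houches, 1995)*, North-Holland, 1998, 845–884.
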